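# Limits of Entangled Two-Photon Absorption in Extended Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled two-photon absorption is usually estimated from an entanglement time, an entanglement area and an interaction volume. Such estimates cannot exclude that a better quantum state gives a much larger signal. In this paper, the largest absorption probability of a photon pair in a transparent bulk sample is derived exactly, allowing arbitrary entanglement in frequency, direction and polarization. For illumination from one side, it obeys a sharp limit that contains only classical cross sections, is independent of the numerical aperture, and is approached by a single Gaussian mode. For illumination from two sides, spatial entanglement gives an additional gain of the order of the optical frequency divided by the bandwidth. A second limit then applies to every state. For a published experiment on CdSe/ZnS quantum dots, the quoted classical cross section implies that no redesign of the pair state can raise the absorption probability above about $3\times10^{-11}$.

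## I. Introduction

Entangled two-photon absorption (eTPA) scales linearly with the photon flux, which makes it attractive for fluorescence imaging at low power [1]. Gäbler et al. [2] built a bright waveguide source for this purpose and found no eTPA in CdSe/ZnS quantum dots. They explained this by a rough estimate, but noted that it omits a possible enhancement factor and a smaller interaction area. Other experiments report signals [3] or upper bounds [4,5], and their sensitivities can now be compared systematically [6].

Theory has settled parts of the problem. Landes et al. [7] bounded the spectral enhancement for one molecule in one spatial and polarization mode, with far-detuned intermediate states. Optimal spectra for a single absorber are known [8], as are the rates for single-mode squeezed light [9]. Schlawin [10] treated spatial entanglement for a bi-Gaussian paraxial state in a thin slab. Raymer et al. [11] observed that spatial correlations cannot beat the diffraction limit. These works do not maximize the signal of a thick sample over all states. In particular, they leave open whether an entangled pair can stay tightly correlated throughout a cuvette.

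This maximization is carried out here, without paraxial or far-detuning approximations. Section II defines the model. Section III gives the exact optimum, the limits for one-sided and two-sided illumination, and the spatial entanglement they require. Section IV extends the one-sided limit to down-conversion at any gain and applies it to reference [2].

## II. Fundamentals

We consider independent, randomly oriented absorbers in a homogeneous, transparent host with wave number $k(\omega)$ and group velocity $v=d\omega/dk>0$. The sample may have any shape, with number density $N(\mathbf r)\le N$. The light occupies a frequency band of width $2\pi\Delta\nu$ and a set $\mathcal A$ of directions $\mathbf n$, called the aperture.

The field, normalized to photon flux density, has the spectral components

$$
\mathbf F(\mathbf r,\omega)=\frac{k}{2\pi}\int d^2n\;\mathbf a(\omega,\mathbf n)\,e^{ik\mathbf n\cdot\mathbf r}. \tag{1}
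$$

The operators $\mathbf a$ are delta-normalized in $\omega$ and $\mathbf n$. They are transverse, with projector $\Pi(\mathbf n)=1-\mathbf n\mathbf n^{T}$.

In lowest-order perturbation theory and the dipole approximation, the number of two-photon excitations is the expectation value of

$$
W=\frac12\int d^3r\,N(\mathbf r)\int d\Omega\;Y^\dagger Y,\qquad
Y=\int\frac{d\omega_1}{\sqrt{2\pi}}\,V(\omega_1,\omega_2)\,\mathbf F(\mathbf r,\omega_1)\otimes\mathbf F(\mathbf r,\omega_2). \tag{2}
$$

Throughout, $\omega_2=\Omega-\omega_1$ and $k_j=k(\omega_j)$, and both frequencies lie in the band. The linear map $V$ takes a polarization tensor in $\mathbb C^3\otimes\mathbb C^3$ to the vector of transition amplitudes for all initial states, final states and orientations. It includes the line shape and all energy denominators. We only require that $V$ is continuous and invariant under exchange of the two photons.

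Because the orientations are random, $S=V^\dagger V$ commutes with rotations. It therefore has three eigenvalues $\delta_0,\delta_1,\delta_2$, which belong to scalar, antisymmetric and symmetric traceless tensors [12]. They determine the classical cross sections for parallel, perpendicular and equal circular polarizations:

$$
\delta_\parallel=\frac{\delta_0+2\delta_2}{3},\qquad \delta_\perp=\frac{\delta_1+\delta_2}{2},\qquad \delta_\circ=\delta_2 .
$$

In this convention, a laser of flux density $\phi$ excites an absorber at the rate $\delta\phi^2/2$. Two lasers of different colors add the cross term $2\delta\phi_1\phi_2$. Our limits contain the combination

$$
\delta_*(\omega_1,\omega_2)=\max\Big\{\delta_1,\ \delta_2,\ \frac{2\delta_0+\delta_2}{3}\Big\}
=\max\{2\delta_\perp-\delta_\circ,\ \delta_\circ,\ 2\delta_\parallel-\delta_\circ\}, \tag{3}
$$

which can be measured with two ordinary lasers. It satisfies $\|S\|\le\frac32\delta_*$. For a symmetric transition tensor ($\delta_1=0$), it also satisfies $\delta_*\le2\delta_\parallel$.

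A photon pair is described by a normalized, exchange-symmetric tensor amplitude $\psi(\omega_1,\mathbf n_1;\omega_2,\mathbf n_2)$. At fixed frequencies, we define the map

$$
(L\psi)(\mathbf r)=\frac{k_1k_2}{(2\pi)^2}\int d^2n_1\,d^2n_2\;V\psi\;e^{i(k_1\mathbf n_1+k_2\mathbf n_2)\cdot\mathbf r}. \tag{4}
$$

By eq. (2), the pair is absorbed with probability

$$
P=\int d^3r\,N(\mathbf r)\int d\Omega\,\Big\|\int\frac{d\omega_1}{\sqrt{2\pi}}\,(L\psi)(\mathbf r)\Big\|^2. \tag{5}
$$

All upper bounds on $P$ extend to mixed states by linearity.

## III. Optimal Photon Pair States

### A. Maximum Absorption Probability

We sort the pairs by their total frequency $\Omega$ and total wave vector $\mathbf K=k_1\mathbf n_1+k_2\mathbf n_2$. This technique comes from the theory of sharp Strichartz inequalities [13,14]. At fixed $\mathbf K$, $\Omega$ and $\omega_1$, the only remaining freedom is a rotation about $\mathbf K$ by an angle $\varphi$.

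Let $\Pi_{12}=\Pi(\mathbf n_1)\otimes\Pi(\mathbf n_2)$ if both directions lie in $\mathcal A$, and $\Pi_{12}=0$ otherwise. We define

$$
G=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\Pi_{12},\qquad
M(\mathbf K,\Omega)=\frac1K\int\frac{d\omega_1}{2\pi}\,k_1k_2\,VGV^\dagger, \tag{6}
$$

where the frequency integral is restricted to $|k_1-k_2|\le K\le k_1+k_2$.

**Result 1.** *The supremum of $P$ over all pair states and all samples is*

$$
P_{\max}=N\,\operatorname*{ess\,sup}_{\mathbf K,\Omega}\|M(\mathbf K,\Omega)\|. \tag{7}
$$

To prove this, we set $N(\mathbf r)=N$. This can only increase $P$, and growing finite samples approach this case by monotone convergence. Bipolar coordinates give $d^2n_1\,d^2n_2=d^3K\,d\varphi/(k_1k_2K)$. With $d\mu=d\omega_1\,d\varphi/(k_1k_2K)$, the normalization reads

$$
\int d\Omega\,d^3K\int d\mu\,|\psi|^2=1 .
$$

Plancherel's theorem in $\mathbf r$ turns eq. (5) into

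$$
P=N\int d\Omega\,d^3K\,\|C\psi\|^2,\qquad C\psi=\frac1{2\pi}\int d\mu\;k_1k_2\,V\psi . \tag{8}
$$

Different values of $(\mathbf K,\Omega)$ thus do not interfere, and the optimum is $N\operatorname{ess\,sup}\|C\|^2$. The adjoint is $C^\dagger h=k_1k_2\Pi_{12}V^\dagger h/2\pi$, so that $CC^\dagger=M$. Every function $C^\dagger h$ is exchange symmetric, so the bosonic constraint does not lower the optimum. This proves eq. (7).

Two related statements are needed below. First, the same calculation without the frequency integral gives the norm of $L$ as a map into square-integrable functions of $\mathbf r$:

$$
\|L\|^2=\operatorname*{ess\,sup}_{\mathbf K}\frac{k_1k_2}{K}\,\|VGV^\dagger\| . \tag{9}
$$

Second, suppose that a state obeys $\|L\psi\|^2\le\kappa(\omega_1,\omega_2)\|\psi(\omega_1,\omega_2)\|^2$ at each pair of frequencies. The triangle and Cauchy–Schwarz inequalities, applied to the $\omega_1$ integral in eq. (5), then give

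$$
P\le N\sup_\Omega\int\frac{d\omega_1}{2\pi}\,\kappa . \tag{10}
$$

### B. One-Sided Illumination

**Result 2.** *Let the aperture be a cone of half-angle at most $45^\circ$ inside the host, and let the wave numbers in the band differ by at most a factor $\sqrt3$. Then every pair state in every sample obeys*

$$
P\le\max_\Omega p(\Omega),\qquad p(\Omega)=N\int\frac{d\omega_1}{2\pi}\,\frac{k_1k_2}{k_1+k_2}\,\delta_*(\omega_1,\omega_2). \tag{11}
$$

*The bound is sharp for every such cone if the host is nondispersive and $V=g(\omega_1,\omega_2)V_0(\Omega)$ with a symmetric scalar function $g$.*

The factorized form of $V$ includes the usual far-detuned model. In chloroform, the angular condition means $NA\le1.01$, which covers every dry objective. For a narrow band at vacuum wavelength $\lambda$, refractive index $n_0$ and constant $\delta_*$, eq. (11) becomes

$$
P\le\tfrac12N\delta_*k\,\Delta\nu=\frac{\pi n_0}{\lambda}\,N\delta_*\,\Delta\nu . \tag{12}
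$$

The entanglement area, the numerical aperture and the sample length do not appear.

The proof has to balance two effects. A larger angle between the photons increases the factor $1/K$ in eq. (9), but it also tilts their polarizations. We show that the second effect dominates.

We take the $z$ axis along $\mathbf K$. At $\varphi=0$, the directions are $\mathbf n_1=(s_1,0,c_1)$ and $\mathbf n_2=(-s_2,0,c_2)$, with $s_j=\sin\theta_j$, $c_j=\cos\theta_j$ and $k_1s_1=k_2s_2$. The aperture implies $\theta_1+\theta_2\le90^\circ$. We set

$$
A=\cos(\theta_1+\theta_2),\qquad B=\cos(\theta_1-\theta_2),\qquad c=\cos\frac{\theta_1+\theta_2}{2}\ge\frac1{\sqrt2}.
$$

Then $0\le A\le B\le1$ and $A=2c^2-1$. Furthermore,

$$
c_1c_2=\frac{B+A}{2},\quad s_1s_2=\frac{B-A}{2},\quad c_1^2+c_2^2=1+AB,\quad
\frac{K}{k_1+k_2}=\frac{c}{\cos\frac{\theta_1-\theta_2}{2}}\ge c. \tag{13}
$$

At fixed $A$, the first three quantities are nonnegative and increase with $B$.

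Extending the average in eq. (6) to the full circle only enlarges $G$. The extended $G$ is block diagonal in the angular momentum $m$ about $z$. Reflection in the $xz$ plane splits the block $m=0$ into a symmetric and an antisymmetric part. With $\mathbf e_\pm=(\mathbf x\pm i\mathbf y)/\sqrt2$, we now show that each block has norm at most $c$.

*Blocks $m=\pm2$.* On $\mathbf e_\pm\otimes\mathbf e_\pm$, the eigenvalue is $(1+c_1^2)(1+c_2^2)/4$. It is largest at $B=1$, where it equals $(1+c^2)^2/4$. This is at most $c$ because

$$
4c-(1+c^2)^2=(1-c)(c^3+c^2+3c-1)\ge0 .
$$

*Blocks $m=\pm1$.* In the basis $\mathbf e_\pm\otimes\mathbf z$, $\mathbf z\otimes\mathbf e_\pm$, the block is

$$
\tfrac12\operatorname{diag}(s_2^2,s_1^2)+\tfrac12ww^T,\qquad w=(c_1s_2,\,-s_1c_2)^T .
$$

Let $\xi\ge\eta$ denote the two numbers $s_1^2,s_2^2$. The norm is at most $\xi+\eta(\frac12-\xi)$. Our assumptions give $\xi+\eta\le1$ and $\xi\le3\eta$, hence $\xi\le\frac34$. For $\xi\le\frac12$, the norm is at most $\frac12$. Otherwise it is at most $7\xi/6-\xi^2/3\le11/16<1/\sqrt2$.

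*Antisymmetric block $m=0$.* The eigenvalue is $(c_1^2+c_2^2)/2\le(1+A)/2=c^2\le c$.

*Symmetric block $m=0$.* In the basis $(\mathbf x\otimes\mathbf x+\mathbf y\otimes\mathbf y)/\sqrt2$, $\mathbf z\otimes\mathbf z$, the block is

$$
G_0=\begin{pmatrix}(1+c_1^2c_2^2)/2&-c_1c_2s_1s_2/\sqrt2\\-c_1c_2s_1s_2/\sqrt2&s_1^2s_2^2\end{pmatrix}.
$$

Its largest eigenvalue increases with the moduli of the entries, so it suffices to treat $B=1$. There, the matrix $c-G_0$ has the positive diagonal entry $c-(1-c^2)^2$, and

$$
\det(c-G_0)=\tfrac12(1-c)\,q(c),\qquad q(c)=3c^4+2c^3-2c^2-2c+1 .
$$

We have $q(1/\sqrt2)=\frac34-\frac1{\sqrt2}>0$ and $q'(c)=(2c+1)(6c^2-2)>0$ for $c\ge1/\sqrt2$. Hence $c-G_0$ is positive semidefinite.

The scalar tensor $t=(\mathbf x\otimes\mathbf x+\mathbf y\otimes\mathbf y+\mathbf z\otimes\mathbf z)/\sqrt3$ obeys the stronger estimate

$$
\langle t|G|t\rangle=\tfrac13\operatorname{tr}[\Pi(\mathbf n_1)\Pi(\mathbf n_2)]=\tfrac13(1+A^2)\le\tfrac23c, \tag{14}
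$$

because $c-\frac12(1+A^2)=(1-c)(2c^3+2c^2-1)\ge0$.

Now $\|VGV^\dagger\|=\|G^{1/2}SG^{1/2}\|$, and $S$ has the same block structure as $G$. On the symmetric block $m=0$, we have $S=\delta_2+(\delta_0-\delta_2)|t\rangle\langle t|$. The norm on this block is therefore at most

$$
c\,\big[\delta_2+\tfrac23\max(\delta_0-\delta_2,0)\big]\le c\,\delta_* .
$$

On all other blocks, $S\le\max(\delta_1,\delta_2)\le\delta_*$. Thus $\|VGV^\dagger\|\le c\,\delta_*$, and eqs. (9) and (13) give

$$
\|L\|^2\le\kappa_*:=\frac{k_1k_2}{k_1+k_2}\,\delta_* . \tag{15}
$$

Inserting this into eq. (10) proves eq. (11).

For sharpness, let $z$ now be the optical axis. One of the tensors $\tau=\mathbf e_+\otimes\mathbf e_+$ and $\tau=(\mathbf x\otimes\mathbf x+\mathbf y\otimes\mathbf y)/\sqrt2$ satisfies $\|V\tau\|^2=\delta_*$ at the optimal $\Omega$. We choose a narrow envelope $\alpha(\Omega)$ around this frequency and set

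$$
\psi\propto\alpha(\Omega)\,k_1k_2\,g^*\;e^{-k_1z_R(1-n_{1z})}\,e^{-k_2z_R(1-n_{2z})}\;\Pi_{12}\tau . \tag{16}
$$

Both photons occupy a Gaussian beam of Rayleigh range $z_R$. The factor $g^*$ is the matched spectrum known from reference [8].

Without dispersion, $Q=k_1+k_2$ depends only on $\Omega$. The product of the exponentials equals $e^{z_R(K_z-Q)}$ and is constant at fixed $(\mathbf K,\Omega)$. For $z_R\to\infty$, the weight concentrates at $\mathbf K=Q\mathbf z$, where $\Pi_{12}\tau\to\tau$ uniformly in $\omega_1$ and $\varphi$. Therefore

$$
\frac{\|C\psi\|^2}{\int d\mu\,|\psi|^2}\longrightarrow\frac1Q\int\frac{d\omega_1}{2\pi}\,k_1k_2\,\|V\tau\|^2 .
$$

Narrowing $\alpha$ gives $P\to\max p$, which completes the proof.

It is well known that the classical signal of a Gaussian beam in a thick sample is independent of focusing [15]. Its optimality for scalar, monochromatic, paraxial waves follows from references [13,14]. Result 2 shows that neither nonparaxial vector focusing nor joint spatial and spectral entanglement can beat the Gaussian mode.

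### C. Two-Sided Illumination

Counter-propagating photons can have $K\approx0$, where the factor $1/K$ in eq. (6) becomes large. This changes the dependence on bandwidth.

**Result 3.** *For any aperture and any band, with $\bar v$ the largest group velocity in the band,*

$$
P\le\frac{N\bar v}{2\pi}\,\max(k_1k_2\,\delta_*). \tag{17}
$$

*Conversely, let the aperture consist of two opposite cones of half-angle $\theta\le90^\circ$. For any band around a frequency $\omega_0$, however narrow,*

$$
P_{\max}\ge\frac7{15}\,(1-\cos\theta)\,\frac{Nvk^2\delta_*}{2\pi}, \tag{18}
$$

*with all quantities taken at $\omega_1=\omega_2=\omega_0$.*

For the upper bound, note that $G\le1$ and $\langle t|G|t\rangle\le\frac23$ hold at all angles. The argument following eq. (14), with $c$ replaced by 1, gives $\|VGV^\dagger\|\le\delta_*$. At fixed $\Omega$, the derivative of $k_1-k_2$ with respect to $\omega_1$ is at least $2/\bar v$. The condition $|k_1-k_2|\le K$ thus confines $\omega_1$ to an interval of length at most $\bar vK$. This cancels the factor $1/K$ in eq. (6) and proves eq. (17).

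For the lower bound, we take $\Omega\to2\omega_0$ and $K\to0$. Then $\mathbf n_2\to-\mathbf n_1$ and $\omega_1-\Omega/2=\frac12vK\cos\theta_1+o(K)$, so all contributing frequencies eventually lie inside the band. The measure $d\omega_1\,d\varphi/K$ tends to $\frac12v\,d^2n_1$, and

$$
M\to\frac{vk^2}{2\pi}\,V\bar GV^\dagger,\qquad \bar G=\int_{\mathcal A}\frac{d^2n}{4\pi}\,\Pi(\mathbf n)\otimes\Pi(\mathbf n). \tag{19}
$$

The aperture covers the fraction $1-\cos\theta$ of the sphere. The expectation value of $\Pi\otimes\Pi$ is $\frac23$ for the tensor $t$ and $(1+n_z^2)^2/4$ for $\mathbf e_+\otimes\mathbf e_+$. The latter has mean $7/15$ over the sphere, and at least this mean over the cones. Testing $S^{1/2}\bar GS^{1/2}$ with these two tensors gives

$$
\|V\bar GV^\dagger\|\ge(1-\cos\theta)\,d,\qquad d=\max\{\tfrac23\delta_0,\ \tfrac7{15}\delta_2\}.
$$

Exchange symmetry forces $\delta_1=0$ at equal frequencies. Since $\delta_2\le15d/7$ and $(2\delta_0+\delta_2)/3\le12d/7$, we have $d\ge7\delta_*/15$. This proves eq. (18).

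For a narrow band and the full sphere, the two bounds differ by a factor $15/7$. For a purely scalar transition, $d=\delta_*$ and eq. (17) is sharp in this limit.

With $vk\approx2\pi\nu$, where $\nu$ is the optical frequency, eq. (18) exceeds the one-sided limit (12) by the factor

$$
\frac{14}{15}\,(1-\cos\theta)\,\frac{\nu}{\Delta\nu}. \tag{20}
$$

For two opposite objectives, as in a 4Pi microscope [16], with $\theta=45^\circ$, $\lambda=810$ nm and $\Delta\nu=1$ THz, this factor is about 100. The states involved have $K\lesssim2\pi\Delta\nu/v$, so the sample must be large compared with the coherence length $v/\Delta\nu$, here 0.2 mm. Equation (17) shows that this gain cannot be multiplied by a further gain from bandwidth.

### D. Spatial Entanglement

The gain (20) cannot be obtained by simply overlapping two beams.

**Result 4.** *Suppose that, at each pair of frequencies, $\psi$ has Schmidt rank at most $D$ in direction and polarization. Then, for any aperture,*

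$$
P\le\tfrac32\,D\,N\,\Delta\nu\,\max\big(\sqrt{k_1k_2}\,\delta_*\big). \tag{21}
$$

We use Foschi's sharp form of the Stein–Tomas inequality [17]. It states that every $u\in L^2(S^2)$ satisfies

$$
\Big\|\int d^2n\,u(\mathbf n)\,e^{i\mathbf n\cdot\mathbf r}\Big\|_{L^4(\mathbb R^3)}\le2\pi\|u\|_{L^2(S^2)} .
$$

We rescale $\mathbf r$ by $k$ and apply this to each Cartesian component. The field (1) of a normalized mode then obeys $\|\mathbf F\|_4^2\le\sum_a\|F_a\|_4^2\le\sqrt k$.

Let $\psi(\omega_1,\omega_2)=\sum_{j\le D}\sigma_j\,u_j\otimes u_j'$ be the Schmidt decomposition. Hölder's inequality gives

$$
\|L\psi\|\le\|S\|^{1/2}(k_1k_2)^{1/4}\sum_j\sigma_j\le\big(\tfrac32D\,\delta_*\sqrt{k_1k_2}\big)^{1/2}\,\|\psi(\omega_1,\omega_2)\| .
$$

Equation (10) now yields eq. (21).

Pairs confined to two fixed beams have $D\le4$, whatever their spectral and polarization entanglement. Their absorption probability vanishes as $\Delta\nu\to0$, while eq. (18) stays finite. In a narrow band, reaching the value (18) requires $D\gtrsim\frac{14}{45}(1-\cos\theta)\,\nu/\Delta\nu$. The gain is therefore due to high-dimensional spatial entanglement.

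## IV. Absorption Rates

A bright source also emits overlapping pairs. Down-conversion with an undepleted monochromatic pump at $\omega_p$ produces a zero-mean Gaussian state. After any static passive optics and loss, its moments are

$$
\langle a_j^\dagger(\omega)a_l(\omega')\rangle=\mathsf n_{lj}(\omega)\,\delta(\omega-\omega'),\qquad
\langle a_j(\omega)a_l(\omega')\rangle=\mathsf m_{jl}(\omega)\,\delta(\omega+\omega'-\omega_p).
$$

The indices label direction and polarization modes. With $f=\operatorname{tr}\mathsf n$, the total photon rate is $\Phi=\int f\,d\omega/2\pi$.

**Result 5.** *Under the aperture and band conditions of Result 2, for any gain and any number of modes, the excitation rate of the whole sample obeys*

$$
R\le\tfrac12\,p(\omega_p)\,\Phi+\tfrac32\,N\bar\kappa\,\Phi^2,\qquad \bar\kappa=\max\kappa_* . \tag{22}
$$

We apply Wick's theorem to eq. (2) with $N(\mathbf r)\le N$ and divide by the exposure time. This gives

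$$
\frac RN\le\frac12\Big\|\int\frac{d\omega}{2\pi}\,L\,\mathsf m(\omega)\Big\|^2+\int\frac{d\omega_1\,d\omega_2}{(2\pi)^2}\operatorname{tr}\big[L^\dagger L\;\mathsf n(\omega_1)\otimes\mathsf n(\omega_2)\big]. \tag{23}
$$

By eq. (15), the last term is at most $\bar\kappa\Phi^2$.

Each singular value of $\mathsf m(\omega)$ has the form $|\langle bb'\rangle|$, for a mode $b$ at $\omega$ and a mode $b'$ at $\omega_p-\omega$. It obeys $|\langle bb'\rangle|^2\le\langle b^\dagger b\rangle(1+\langle b'^\dagger b'\rangle)$. Summing over the singular values bounds the Hilbert–Schmidt norm by $\|\mathsf m(\omega)\|^2\le f(\omega)[1+f(\omega_p-\omega)]$. The Cauchy–Schwarz inequality then gives

$$
\Big\|\int\frac{d\omega}{2\pi}L\,\mathsf m\Big\|^2\le\Phi\int\frac{d\omega}{2\pi}\,\kappa_*\,[1+f(\omega_p-\omega)]\le\Phi\Big[\frac{p(\omega_p)}{N}+\bar\kappa\Phi\Big].
$$

This proves eq. (22). For a narrow band and constant $\delta_*$, it reads $R\le\frac14N\delta_*k\,\Phi\,(\Delta\nu+3\Phi)$. This dependence on flux is known for single-mode squeezed light [9]. Here it is an upper bound for all multimode sources of this type.

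We now apply the limits to reference [2]. There, $N=2.9\times10^{15}\,\mathrm{cm^{-3}}$, the center wavelength is 810 nm, and a dry objective focuses into chloroform ($n_0\approx1.44$). We make two generous choices:

- We admit the whole band from the 647 nm long-pass filters to the conjugate wavelength of 1083 nm. This gives $\Delta\nu=187$ THz and a wave number ratio of about $1.68<\sqrt3$.
- We assume $\delta_*\le4\times27000$ GM across this band. The value 27000 GM is the one quoted in reference [2]. One factor of two allows for polarization, and the other for the different convention of the rate.

Using $k_1k_2/(k_1+k_2)\le(k_1+k_2)/4$, we obtain

$$
p(\omega_p)\le3.3\times10^{-11}. \tag{24}
$$

The reported power of about 0.17 nW corresponds to $\Phi=6.9\times10^8\,\mathrm{s^{-1}}$. Equation (22) then gives $R\le1.2\times10^{-2}\,\mathrm{s^{-1}}$ for the entire cuvette, with a negligible quadratic term. One excitation per second would need about 15 nW even with the optimal state.

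The estimate in reference [2] corresponds to $10^{-14}$ per pair. For the assumed cross section, all optical effects omitted there, together with any redesign of the pair state, can raise it by a factor of about 3000 at most. Illumination from all directions would raise the limit (24) only to about $1.3\times10^{-10}$.

This also bounds the transmission signal. If the linear losses are spectrally flat, pair absorption multiplies both single rates and the coincidence rate by $1-P$. The biphoton ratio $\Gamma$ of references [2,18] then equals $P$. Resolving $\Gamma\le3.3\times10^{-11}$ against Poisson noise takes of the order of $10^{21}$ pairs, or about $10^5$ years at the reported flux.

Finally, transmission experiments usually quote $\sigma_e=P/(N\ell)$ for a cell of length $\ell$. Equation (17) gives $\sigma_e\lesssim\delta_*k\nu/\ell$ for any beam geometry. For a dye with $\delta_*\le10^3$ GM in a 1 mm cell near 800 nm, this is about $4\times10^{-27}\,\mathrm{cm^2}$. The recent interferometric bound of $2\times10^{-21}\,\mathrm{cm^2}$ for Rhodamine 6G [5] is more than five orders of magnitude larger.

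## V. Conclusion

The largest eTPA probability in a bulk sample is given exactly by eq. (7), and it is bounded by classically measurable cross sections. With one objective, a single Gaussian mode already approaches the limit for far-detuned absorbers when host dispersion is negligible. A single-mode source then sacrifices no signal by lacking spatial entanglement. With two opposite objectives, spatial entanglement gives a gain of order $\nu/\Delta\nu$, so that narrowband pairs can be absorbed as efficiently as very broadband ones. How to generate these states efficiently remains open.

The results hold in lowest order for independent absorbers in a transparent, homogeneous host. They do not cover absorbers inside cavities, waveguides, nanostructures or strongly scattering media. The numerical values scale with the assumed $\delta_*$, which should be measured for the actual sample. Within this model, a pair loss above eq. (17) cannot be two-photon absorption.

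## Data Availability Statement

This work is analytical. No experiments or simulations were performed.
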